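\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Odd-dimensional hypersurfaces with small monodromy}
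\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a family of smooth hypersurfaces of degree $d$ and dimension $2k+1$ whose monodromy is not Zariski dense in the symplectic group has codimension at least $\epsilon_kd^{k+2}$. This applies to every component of the Hodge locus, and the exponent $k+2$ is optimal. For plane curves of large degree the least codimension lies between $d^2/6$ and $(d+1)^2/4$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k\geq 0$ and $d\geq 4$ be integers, and let $\mathcal{U}_d$ be the space of forms of degree $d$ defining a smooth hypersurface $X\subset \Ps^{2k+2}$. We say that an irreducible subvariety $Z\subset \mathcal{U}_d$ has \emph{small monodromy} if the monodromy group over its smooth locus is not Zariski dense in $\Sp(H^{2k+1}(X,\C))$. Our aim is to find the order of growth in $d$ of the least codimension of such a subvariety.

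The main examples are the components of the Hodge locus, i.e., the locus where the Mumford--Tate group of $H^{2k+1}(X,\Q)$ is smaller than the group of symplectic similitudes. These components are algebraic \cite{CDK}, and they have small monodromy because the connected monodromy group lies in the generic Mumford--Tate group. The Hodge locus contains every $X$ whose middle cohomology is not a simple Hodge structure.

In even dimension the analogous question is the subject of the explicit Noether--Lefschetz theorem. Green \cite{Green} and Voisin \cite{Voi88} proved that the least codimension of a component of the Noether--Lefschetz locus of surfaces in $\Ps^3$ is $d-3$. For Hodge classes on hypersurfaces of dimension $2k$, Otwinowska \cite{Otw03} showed that it is asymptotic to $d^k/k!$.

Less is known in odd dimension. The space $\mathcal{U}_d$ itself does not have small monodromy \cite{Bea}. Otwinowska \cite[Th\'eor\`eme 1]{Otw04} studied the locus where a single nonzero flat class stays in $F^pH^{2k+1}$, with $1\leq p\leq k$. She showed that its codimension exceeds $bd^p/p!$ once $d$ is larger than a polynomial in $b$. This does not cover sub-Hodge structures whose periods vary. Baldi, Klingler and Ullmo \cite{BKU} obtained finiteness results for the Hodge locus.

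For curves of genus $g$, Ciliberto, van der Geer and Teixidor \cite{CGT} proved that a family whose Jacobians have nontrivial endomorphisms has at most $2g-2$ moduli. Plane curves have only $g+3d-9$ moduli, so this gives no restriction for $d\geq 7$. Favale, Naranjo and Pirola \cite{FNP} bounded the dimension of the fixed part of a non-isotrivial family of plane curves by $g-d+3$. On the other hand, the plane curves whose Jacobian has an elliptic factor are dense \cite[Proposition 6.11]{Bal}. As far as we know, the order of growth of the least codimension has not been determined for any $k$.

We prove the following two results.

\begin{theorem}\label{thmMain}
For every $k\geq 0$ there is an $\epsilon_k>0$ such that, for all $d\geq 4$, every subvariety of $\mathcal{U}_d$ with small monodromy has codimension at least
\[ \epsilon_k\,d^{k+2}.\]
The exponent is optimal: the Hodge locus has a component of codimension at most $\binom{d+k+2}{k+2}$.
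\end{theorem}

\begin{theorem}\label{thmCurves}
Let $k=0$ and let $d$ be sufficiently large. Then every subvariety of $\mathcal{U}_d$ with small monodromy has codimension greater than $d^2/6$. In particular, the very general member $X$ of an irreducible family of codimension at most $d^2/6$ satisfies $\mathrm{End}(\mathrm{Jac}\,X)=\Z$.
\end{theorem}

The plane curves invariant under a fixed reflection have codimension $\lfloor (d+1)^2/4\rfloor$, so the constant $1/6$ is within a factor $3/2$ of the best possible. We do not determine the best constant. The proof of Theorem~\ref{thmCurves} uses one case of the Eisenbud--Green--Harris conjecture, which is proved in the recent preprint \cite{EGH}. Theorem~\ref{thmMain} does not depend on it.

The proof has three steps. Small monodromy first gives a local splitting of the variation of Hodge structure. Next, the tangent space to the family determines an ideal that measures how far the projection onto a summand is from being linear over the polynomial ring. Macaulay's bound and Gorenstein duality show that this ideal contains many forms of low degree, and that these annihilate one of the summands. At a small cost in codimension we then obtain a flat class that stays in $F^{k+1}$. Finally we show that, if the codimension is small, such a class is supported on a subvariety of dimension at most $k$ and therefore vanishes.

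The use of Macaulay's bound and of Gorenstein quotients of the Jacobian ring goes back to Green and Voisin. In the last step we differentiate period relations along the family, an idea due to Voisin \cite{Voi89} for second order and to Otwinowska \cite{Otw03,Otw04} for all orders. Here we do this with a moving linear system of degree about $d/3$, which avoids any bound on the regularity of its base locus.

Section~\ref{secHilb} contains the commutative algebra used throughout. In Section~\ref{secSplit} we pass from small monodromy to splittings and give the examples. Section~\ref{secFlat} deals with flat classes. Theorem~\ref{thmMain} is proved in Section~\ref{secMain} and Theorem~\ref{thmCurves} in Section~\ref{secCurves}.

\section{Hilbert functions and Jacobian rings}\label{secHilb}
\begin{notation}
Put $n=2k+2$, $S=\C[x_0,\dots,x_n]$ and $s_i=\dim S_i$. We often use that $s_e/s_i\leq (e/i)^n$ for $0<i\leq e$. For a homogeneous ideal $I$ let $h_I(i)=\dim (S/I)_i$. For a subspace $L\subset S_N$ let $(L:S_j)=\{w\in S_{N-j}\mid wS_j\subset L\}$.
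\end{notation}

We need a weak form of Macaulay's bound, together with its dual.

\begin{lemma}\label{lemGrowth}
Let $L\subset S_N$ be a subspace and let $h(i)$ be the codimension of $(L:S_{N-i})$ in $S_i$. Then for $0\leq i\leq e\leq N$ we have
\[ h(e)\leq \frac{s_e}{s_i}\,h(i) \quad\mbox{and}\quad h(i)\leq \frac{s_{N-i}}{s_{N-e}}\,h(e).\]
\end{lemma}
\begin{proof}
We claim that $\dim M_i/s_i$ is nonincreasing for every finitely generated graded module $M$ generated in degree zero. By filtering $M$ and passing to initial ideals we may assume that $M=S/I$ with $I$ monomial. Consider the pairs $(m,x_j)$ with $m\notin I$ a monomial of degree $i$. Give such a pair as weight the exponent of $x_j$ in $mx_j$. The total weight is $(i+n+1)h_I(i)$, and the pairs with $mx_j\notin I$ have total weight $(i+1)h_I(i+1)$. This proves the claim.

The spaces $(L:S_{N-i})$ together with $S_{>N}$ form an ideal, which gives the first inequality. For the second, apply the claim to the module $M$ generated under contraction by $L^{\perp}\subset S_N^{\vee}$. It satisfies $\dim M_{N-i}=h(i)$.
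\end{proof}

For $f\in \mathcal{U}_d$ let $J$ be the Jacobian ideal and let $R=S/J$. This ring is Gorenstein of socle degree $\sigma=(n+1)(d-2)$. So there is an isomorphism $\tr:R_\sigma\to\C$, and the pairings $R_i\times R_{\sigma-i}\to \C$ are perfect. In particular, for a subspace $D\subset S_m$ the Hilbert function of $(J:D)$ satisfies Lemma~\ref{lemGrowth} with $N=\sigma-m$.

The next lemma is a version of Donagi's symmetrizer lemma \cite{Don}.

\begin{lemma}\label{lemSym}
Let $a\geq 1$ and $e\geq 0$ satisfy $\sigma-a-e\geq d-1$. Let $\phi:S_a\to R_{a+e}$ be a linear map with $x\phi(yg)=y\phi(xg)$ for all $x,y\in S_1$ and $g\in S_{a-1}$. Then $\phi$ is multiplication by an element of $S_e$.
\end{lemma}
\begin{proof}
Put $m=\sigma-a-e$. The kernel of $S_a\otimes S_m\to S_{a+m}$ is spanned by the tensors $xg\otimes yh-yg\otimes xh$. Hence there is a functional $\psi$ on $S_{a+m}$ with $\psi(gh)=\tr(\phi(g)h)$ for $g\in S_a$ and $h\in S_m$. It vanishes on $S_aJ_m$, which equals $J_{a+m}$ since $m\geq d-1$. By duality $\psi=\tr(w\,\cdot)$ for some $w\in S_e$, and then $\phi(g)=wg$.
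\end{proof}

\section{Monodromy and splittings}\label{secSplit}
We recall Griffiths' description of $H=H^{2k+1}(X,\C)$ for $X=V(f)$; see \cite[Chapter 6]{VoiBook}. Let $\Omega$ be the contraction of $dx_0\wedge\dots\wedge dx_n$ with the Euler field, and put $a_j=jd-n-1$. The classes $\Res(w\Omega/f^j)$ with $w\in S_{a_j}$ make up $F^{n-j}H$, and this identifies $R_{a_j}$ with $\mathrm{Gr}_F^{n-j}H$. Up to nonzero constants, the derivative of the Hodge filtration in the direction $t\in S_d$ is multiplication by $t$, and the cup product on the graded pieces is given by $\tr$. From now on we write $a=a_{k+1}$, so that $R_a=\mathrm{Gr}_F^{k+1}H$.

By a \emph{germ} we mean a small connected complex submanifold $B\subset\mathcal{U}_d$. We identify the cohomology groups of its members with $H$ by parallel transport, and we freely replace $B$ by a nonempty open subset. We write $T\subset S_d$ for the tangent space to $B$ at $f$.

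\begin{definition}
A germ $B$ is \emph{split} if $H=H'\oplus H''$ for nonzero complex subspaces $H'$ and $H''$, each of which is, at every $f\in B$, the sum of its intersections with the $H^{p,q}$.

A germ $B$ \emph{has a flat class} if some nonzero $\lambda\in H$ lies in $F^{k+1}$ at every $f\in B$.
\end{definition}

\begin{lemma}\label{lemLeaf}
Let $E$ be a finite-dimensional vector space and let $\cF\subset E\otimes\cO_B$ be a nonzero holomorphic subbundle. Let $(f,\lambda)$ be a general point of the total space of $\cF$. Then there is a germ $B'\subset B$ through $f$ along which $\lambda$ stays in $\cF$, and whose tangent space at $f$ is the kernel of the map $T\to E/\cF_f$ obtained by evaluating the second fundamental form on $\lambda$.
\end{lemma}
\begin{proof}
The map from the total space of $\cF$ to $E$ has constant rank near $(f,\lambda)$. Its fiber through this point is a manifold of the form $B'\times\{\lambda\}$, and has the stated tangent space.
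\end{proof}

We mostly apply this to $\cF=F^{k+1}\cap H'$, where $H'$ is a summand in a splitting. If $u\in R_a$ is the class of $\lambda$, then the tangent space to $B'$ is $T\cap (J:u)$.

\begin{proposition}\label{prpMono}
Let $d$ be large with respect to $k$. If $Z\subset \mathcal{U}_d$ has small monodromy and codimension $c\leq s_d/2$, then there is a split germ of codimension at most $c+d^{k+1}$.
\end{proposition}
\begin{proof}
After replacing $Z$ by a finite \'etale cover of its smooth locus, the Zariski closure $G\subsetneq\Sp(H)$ of the monodromy group is connected. It is semisimple and normal in the generic Mumford--Tate group \cite{And}. Let $\fg$ be its Lie algebra and let $B$ be a small open subset of $Z$. By \cite[Proposition 1.13]{Del}, the variation is a direct sum of complex variations of Hodge structure with irreducible monodromy. So if $H$ is reducible then $B$ is split.

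Suppose that $H$ is irreducible. Let $\chi_f$ act on $H^{p,q}$ by $p-q$. It normalizes $\fg$ and has trace zero. Since derivations of $\fg$ are inner, Schur's lemma gives $\chi_f\in\fg$. The $\chi_f$ form a continuous family of semisimple elements with fixed eigenvalues, so they are conjugate under $G$. Hence the period map of $B$ takes values in a single $G$-orbit.

Assume that $\fg$ is simple. By duality in $R$, the kernel of the differential of the period map lies in $J_d$. Therefore $\dim \fg\geq s_d/2-(n+1)^2$, whereas $\dim H\leq d^n$. So $\fg$ is classical of large rank $l$, and $\dim H=O(l^2)$. For $l>11$, a nontrivial irreducible representation of dimension at most $l^3/8$ is, up to duality, the natural representation, the adjoint representation, or a constituent of the tensor square of the natural representation. (See \cite[Theorem 5.1]{Lub}, taken in large characteristic.) The only symplectic one among these is the natural representation of the symplectic algebra. This contradicts $G\neq\Sp(H)$.

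Hence $\fg=\fg_1\oplus\fg_2$ and $H=H_1\otimes H_2$, with $2\leq \dim H_1\leq d^{k+1}$. Write $\chi_f=\chi_{1,f}+\chi_{2,f}$. The top eigenspace of $\chi_{1,f}$ in $H_1$ is preserved by the stabilizer of the Hodge filtration, so it varies holomorphically with $f$. By Lemma~\ref{lemLeaf} it contains a fixed vector $v\neq 0$ along a germ $B'$ of codimension at most $\dim H_1$ in $B$. The proper subspace $H'=v\otimes H_2$ is stable under $\chi_f$ for all $f\in B'$. The flat Hermitian form given by the cup product is definite on each $H^{p,q}$, and these spaces are mutually orthogonal. So $H'$ and its orthogonal complement split $B'$.
\end{proof}

The following examples prove the last statement of Theorem~\ref{thmMain}.

\begin{example}\label{exInv}
Let $k=0$. The smooth forms that are even in $x_2$ have codimension $\lfloor (d+1)^2/4\rfloor$. The reflection $x_2\mapsto -x_2$ has both eigenvalues on $H^{1,0}=S_{d-3}$, so the Jacobians of these curves are not simple.
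\end{example}

\begin{example}\label{exCone}
Let $k\geq 1$ and call the coordinates $y_0,y_1,y_2,v_1,\dots,v_k,z_1,\dots,z_k$. Consider the smooth forms
\[ f=f_0(y_0,y_1,y_2)+z_1g_1+\dots+z_kg_k,\]
where $f_0$ defines a smooth plane curve $C$. They exist, as one sees by taking $g_i=v_i^{d-1}+z_i^{d-1}$, and they have codimension less than $\binom{d+k+2}{k+2}$. The hypersurface $X$ contains the cone over $C$ with vertex $\{y=z=0\}\cong\Ps^{k-1}$. Let $\tilde X$ be the blow-up of $X$ along the vertex. The strict transform $W$ of the cone is a $\Ps^k$-bundle over $C$. It gives a morphism of Hodge structures
\[ H^1(C,\Q)(-k)\to H^{2k+1}(\tilde X,\Q)=H^{2k+1}(X,\Q),\]
which multiplies the cup product by the degree of $c_k(N_{W/\tilde X})$ on a fiber $L$. Since $N_{L/W}$ is trivial and
\[ N_{L/\tilde X}=N_{L/X}(-1)=\ker\bigl(\cO_L^{k+2}\to\cO_L(d-1)\bigr),\]
this degree is $(1-d)^k\neq 0$. Hence the image is a nonzero proper sub-Hodge structure, and $f$ lies in the Hodge locus.
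\end{example}

\section{Flat classes}\label{secFlat}
We first show that $H$ is spanned by residues of forms vanishing to high order along a small subvariety. For a subspace $\fa\subset S_i$ we write $\fa^r$ for the span of the products of $r$ elements of $\fa$.

\begin{lemma}\label{lemSpan}
Let $\fa\subset S_i$ be a subspace, with $2i<d$, and let $Y$ be its base locus. Suppose that $\dim (X\cap Y)\leq k$. Then for $j$ sufficiently large $H$ is spanned by the classes $\Res(w\Omega/f^{k+1+j})$ with $w\in \fa^{2j}S$.
\end{lemma}
\begin{proof}
Let $\mathcal{I}$ be the ideal sheaf generated by $\fa$. For $j\geq n$ the sheaves
\[ \cK^q=\mathcal{I}^{2j+n-q}\otimes\Omega^q_{\Ps^n}\bigl((k+1+j-n+q)X\bigr),\qquad 0\leq q\leq n,\]
form a subcomplex of $\Omega^\bullet_{\Ps^n}(*X)$. By \cite{CHT} the regularity of the ideal $\fa^rS$ is at most $ir$ plus a constant independent of $r$. The Koszul complex gives a left resolution of $\Omega^q$ by sums of line bundles. Since $2i<d$, it follows that for large $j$ the $\cK^q$ have no higher cohomology, and that $H^0(\cK^n)$ consists of the forms in the statement. In particular $H^0(\cK^n)$ surjects onto $\mathbb{H}^n(\cK^\bullet)$. It remains to show that $\mathbb{H}^n(\cK^\bullet)$ surjects onto $H^n(\Ps^n\setminus X)\cong H(-1)$.

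We work in the analytic topology. Let $\cG$ be the derived direct image on $\Ps^n$ of the constant sheaf on $\Ps^n\setminus X$. It is computed by $\Omega^\bullet(*X)$. Away from $Y$ the complex $\cK^\bullet$ is a step of the pole order filtration. As $X$ is smooth, $\cK^\bullet\to\cG$ is a quasi-isomorphism there. So if $v$ denotes the inclusion of $\Ps^n\setminus Y$, then $v_!v^*\cG\to\cG$ factors through $\cK^\bullet$. Hence the image of $\mathbb{H}^n(\cK^\bullet)$ contains the kernel of
\[ \rho:H^n(\Ps^n\setminus X)\to \mathbb{H}^n(Y,\cG|_Y).\]
The triangle $\C_{\Ps^n}\to\cG\to\C_X[-1]$ gives an exact sequence
\[ H^n(Y)\to \mathbb{H}^n(Y,\cG|_Y)\to H^{2k+1}(X\cap Y)=0.\]
The first map and $\rho$ are morphisms of mixed Hodge structures \cite{Sai}. Since $Y$ is projective, the target of $\rho$ has weights at most $n$. Its source is pure of weight $n+1$. Therefore $\rho=0$.
\end{proof}

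\begin{proposition}\label{prpFlat}
Let $d\geq 6(n+1)$ and $i=\lfloor d/3\rfloor$. If $B$ has a flat class, then
\[ \codim B\geq 3^{-n}\binom{i+k+2}{k+2}.\]
\end{proposition}
\begin{proof}
Put $m=\lfloor d/2\rfloor$ and $\fa=(TS_m:S_{d+m-i})\subset S_i$. After shrinking $B$ these spaces form a holomorphic vector bundle. By definition we have
\begin{equation}\label{eqSat}
\fa S_{d+e-i}\subset TS_e\quad\mbox{for all } e\geq m.
\end{equation}
Since $T\subset (TS_m:S_m)$ and $d+m-i\leq 3m$, Lemma~\ref{lemGrowth} gives $\codim\fa\leq 3^n\codim B$.

Let $\lambda$ be the flat class. For $w\in S_{a_j}$ define a holomorphic function on $B$ by
\[ \Phi_j(w)=(-1)^j(j-1)!\,\langle\lambda,\Res(w\Omega/f^j)\rangle.\]
For constant $w$ and $t\in T$ we have $\partial_t\Phi_j(w)=\Phi_{j+1}(tw)$. We claim that, at every point of $B$,
\begin{equation}\label{eqVan}
\Phi_{k+1+j}\mbox{ vanishes on } (\fa^{2j}S)_{a_{k+1+j}}\mbox{ for all } j\geq 0.
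\end{equation}
For $j=0$ this holds because $F^{k+1}$ is isotropic. Assume it for $j$, and put $e=a_{k+1+j}-(2j+1)i$. Then $e\geq d-n-1-i\geq m$. Let $P$ be a product of $2j+1$ local holomorphic sections of $\fa$ and let $w\in S_e$. The function $\Phi_{k+1+j}(Pw)$ vanishes identically. Differentiating it along $t\in T$ yields
\[ \Phi_{k+2+j}(tPw)=-\Phi_{k+1+j}\bigl((\partial_tP)w\bigr)=0,\]
since $\partial_tP\in\fa^{2j}S$. By (\ref{eqSat}) this proves (\ref{eqVan}) for $j+1$.

As $\lambda\neq0$, it follows from (\ref{eqVan}) and Lemma~\ref{lemSpan} that the base locus of $\fa$ meets $X$ in dimension at least $k+1$. Let $W$ be an irreducible subvariety of dimension $k+1$ of this intersection. By the Lefschetz theorem $H^{2k}(X,\Z)$ is generated by the $k$-th power of the hyperplane class, so $d$ divides $\deg W$. A general projection maps $W$ onto a hypersurface of degree at least $d>i$ in $\Ps^{k+2}$. Hence $W$ imposes at least $\binom{i+k+2}{k+2}$ conditions on forms of degree $i$, and this number is at most $\codim\fa$.
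\end{proof}

\section{Hypersurfaces of odd dimension}\label{secMain}
In this section and the next we assume that $d\geq 6(n+1)$.

\begin{notation}
Let $B$ be a split germ and let $f\in B$. Let $U$ and $V$ be the images of $F^{k+1}\cap H'$ and $F^{k+1}\cap H''$ in $R_a$, so that $R_a=U\oplus V$. The projection of $H$ onto $H'$ induces endomorphisms $\pi$ of $R_a$ and $\pi'$ of $R_{a+d}$. Since this projection is flat, we have
\begin{equation}\label{eqComm}
t\,\pi(g)=\pi'(tg)\quad\mbox{for all } t\in T,\ g\in R_a.
\end{equation}
Let $D\subset R_{a+1}$ be the span of the elements $x\pi(yg)-y\pi(xg)$, with $x,y\in S_1$ and $g\in S_{a-1}$. Put $\fn=(J:D)$.
\end{notation}

\begin{lemma}\label{lemIdeal}
We have $(T:S_1)\subset\fn_{d-1}$, and $\fn_e\subset (J:U)+(J:V)$ for $e\leq d-2$.
\end{lemma}
\begin{proof}
Let $w\in (T:S_1)$. By (\ref{eqComm}) both $xw\,\pi(yg)$ and $yw\,\pi(xg)$ equal $\pi'(xywg)$. Hence $w\in\fn$.

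Now let $w\in\fn_e$ with $e\leq d-2$. We have $\sigma-a-e\geq (k+1)(d-2)+1\geq d-1$. So Lemma~\ref{lemSym} gives a $w'\in S_e$ with $w\pi(g)=w'g$ for all $g\in R_a$. Then $w'\in (J:V)$ and $w-w'\in (J:U)$.
\end{proof}

\begin{proposition}\label{prpSplit}
A split germ $B$ of codimension $c$ contains a germ with a flat class whose codimension in $\mathcal{U}_d$ is at most $\bigl(1+12^n(n+1)\bigr)c$.
\end{proposition}
\begin{proof}
If $F^{k+1}\cap H'=0$ then the complex conjugate of $H'$ lies in $F^{k+1}$, and $B$ itself has a flat class. The same holds for $H''$. So we may assume that both intersections are nonzero.

Put $i=\lfloor d/3\rfloor$. By Lemma~\ref{lemIdeal} we have $h_{\fn}(d-1)\leq (n+1)c$. Lemma~\ref{lemGrowth}, with $N=\sigma-a-1=(k+2)(d-2)$, then gives $h_{\fn}(i)\leq 3^n(n+1)c$.

Write $w\in\fn_i$ as $w'+w''$, with $w'\in (J:V)_i$ and $w''\in (J:U)_i$. The product $w'w''$ annihilates $R_a$. Since $2i+a\leq\sigma$, it lies in $J_{2i}=0$. Therefore $w'=0$ or $w''=0$. A vector space is not the union of two proper subspaces, so $\fn_i$ is contained in $(J:U)$ or in $(J:V)$. After shrinking $B$ and exchanging the summands if necessary, the first case occurs at every point. By Lemma~\ref{lemGrowth} we obtain
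\[ h_{(J:U)}(d)\leq 4^nh_{\fn}(i)\leq 12^n(n+1)c.\]
Now Lemma~\ref{lemLeaf}, applied to $F^{k+1}\cap H'$, gives a germ with a flat class whose tangent space contains $T\cap (J:U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $Z$ have small monodromy and codimension $c$, and let $d$ be large. If $c>s_d/2$ we are done, since $n\geq k+2$. Otherwise Propositions~\ref{prpMono}, \ref{prpSplit} and~\ref{prpFlat} give
\[ \bigl(1+12^n(n+1)\bigr)(c+d^{k+1})\geq 3^{-n}\binom{\lfloor d/3\rfloor+k+2}{k+2}.\]
This proves the bound for all but finitely many $d$. For the remaining degrees we have $c\geq 1$ by \cite{Bea}, and we decrease $\epsilon_k$. The upper bound follows from Examples~\ref{exInv} and~\ref{exCone}.
\end{proof}

\section{Plane curves}\label{secCurves}
Let now $k=0$, so that $n=2$, $\sigma=3d-6$ and $R_a=S_{d-3}=H^{1,0}$. For a nonzero $u\in S_{d-3}$ the ideal $I=(J:u)$ is Gorenstein of socle degree $2d-3$. We write $b$ for the least degree of a nonzero form in $I$. Then $2\leq b\leq d-1$. We start with three estimates.

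\begin{lemma}\label{lemPfaff}
Put $b'=\min(b,d/2)$. Then $2\dim I_d\leq b'^2+(d-b')^2+5d$.
\end{lemma}
\begin{proof}
By \cite{BE} the minimal resolution of $S/I$ has the form
\[ 0\to S(-2d)\xrightarrow{g^t}\bigoplus S(q_i-2d)\xrightarrow{M}\bigoplus S(-q_i)\xrightarrow{g} S,\]
where $g$ is a row of minimal generators. Comparing first Chern classes gives $\sum(d-q_i)=d$. Let $r_1\geq\dots\geq r_l$ be the positive numbers among the $d-q_i$, and let $t_1\geq\dots\geq t_e$ be the nonnegative numbers among the $q_i-d$. Then $r_1=d-b$.

At each point of $\Ps^2$ the kernel of $M$ is spanned by the value of $g^t$. The generators of degree less than $d$ have no common zero, because $J\subset I$. Hence $l\geq 3$, and the columns of $M$ belonging to $t_1,\dots,t_j$ are independent at every point. By minimality, their nonzero entries have positive degree and lie in rows with $r_i>t_j$. If there were at most $j+1$ such rows, then the maximal minors would have a common zero in $\Ps^2$. Therefore $r_{j+2}>t_j$ for $1\leq j\leq e$.

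Put $t_j=0$ for $j>e$. The positive integers $r_i-t_{i-2}$, for $3\leq i\leq l$, add up to $d-r_1-r_2$. So $l\leq d$, and
\[ \Sigma:=\sum r_i^2-\sum t_j^2\leq r_1^2+r_2^2+2r_2(d-r_1-r_2)=r_1^2+(d-r_1)^2-(d-r_1-r_2)^2.\]
The resolution gives $2\dim I_d\leq\Sigma+3d+2l$. This settles the case $b\leq d/2$. If $b>d/2$, then $d-r_1-r_2\geq d-2r_1>0$, and hence $\Sigma\leq 2r_1(d-r_1)\leq d^2/2$.
\end{proof}

\begin{lemma}\label{lemSecond}
Let $B'$ be a germ with a flat class $\lambda=\Res(u\Omega/f)$, where $u\in S_{d-3}$ depends on $f$. Suppose that the Hilbert function of $I=(J:u)$ is constant on $B'$. Then
\[ \dim B'\leq s_b+s_{b-2}+\dim I_d-s_{d-b}.\]
\end{lemma}
\begin{proof}
Choose a nonzero $A\in I_b$ depending holomorphically on $f$. There is a unique vector field $\xi=\sum\xi_i\,\partial/\partial x_i$ with $\xi_i\in S_{b-2}$ such that
\begin{equation}\label{eqSyz}
Au=\xi(f).
\end{equation}
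Put $E=\xi(A)-A\dv\xi\in S_{2b-3}$.

We first show that $E\neq 0$. Otherwise $\xi/A$ has divergence zero. The contraction $\omega$ of $\Omega$ with $\xi/A$ is homogeneous of weight zero and is annihilated by contraction with the Euler field. So it is a rational $1$-form on $\Ps^2$ with poles along $V(A)$, and it is closed by Cartan's formula. Contracting $df\wedge\Omega=(\deg f)\,f\,dx_0\wedge dx_1\wedge dx_2$ with $\xi/A$ shows that $\omega|_X$ is the nonzero holomorphic form $\Res(u\Omega/f)$. On the other hand, a closed rational form on $\Ps^2$ can be written as $dh+\sum c_j\,dg_j/g_j$, with constants $c_j$ that are linearly independent over $\Q$. Here $h$ is regular and the $g_j$ are units outside $V(A)$. As $\omega|_X$ has no residues, each $g_j$ is constant on $X$. Thus $\omega|_X$ is exact, a contradiction.

Let $T'\subset I_d$ be the tangent space to $B'$. Take an element of the form $t=As\in T'$, and denote the derivative along $t$ by a dot. Flatness of $\lambda$ and reduction of the pole order give
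\[ \Res\frac{\dot u\,\Omega}{f}=\Res\frac{tu\,\Omega}{f^2}=\Res\frac{s\,\xi(f)\,\Omega}{f^2}=\Res\frac{\dv(s\xi)\,\Omega}{f}.\]
Hence $\dot u=\xi(s)+s\dv\xi$. Substituting this in the derivative $\dot Au+A\dot u=\dot\xi(f)+\xi(As)$ of (\ref{eqSyz}) yields
\[ sE=\dot Au-\dot\xi(f).\]
So the kernel of the linear map $s\mapsto\dot A\in S_b$ lies in $(J:E)_{d-b}$, which is dual to $(S/(J,E))_{2d+b-6}$. The form $E$ and two general elements of $J_{d-1}$ define a complete intersection of socle degree $2d+2b-8$. By duality in this complete intersection, $\dim (J:E)_{d-b}\leq s_{b-2}$. We conclude that $T'\cap AS_{d-b}$ has dimension at most $s_b+s_{b-2}$. Its codimension in $T'$ is at most $\dim I_d-s_{d-b}$.
\end{proof}

\begin{lemma}\label{lemEGH}
For every subspace $L\subset S_{d-3}$ and every $e\leq d$ we have
\[ \sqrt{2\dim L}+\sqrt{2\dim (J:L)_e}\leq d+O(1).\]
\end{lemma}
\begin{proof}
We may assume that $s_r\leq\dim L<s_{r+1}$, with $0\leq r<d-3$. By \cite{EGH}, a homogeneous ideal of $S$ containing a regular sequence of three forms of degree $d-1$ has the Hilbert function of a monomial ideal containing $x_0^{d-1},x_1^{d-1},x_2^{d-1}$. By \cite{CL} the latter can be taken to be the sum of a lexicographic ideal and the ideal of these powers. For the ideal $(J,L)$, this monomial ideal contains $x_0^{d-3-r}S_r$. Hence, in degrees at least $d-3$, the Hilbert function of $(J,L)$ is bounded by that of the complete intersection $(x_0^{d-3-r},x_1^{d-1},x_2^{d-1})$, of socle degree $3d-8-r$. Duality gives
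\[ \dim (J:L)_e-\dim J_e=h_{(J,L)}(3d-6-e)\leq s_{d-2-r}.\]
Since $\dim J_e\leq 9$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCurves}]
Suppose that the theorem fails. By Proposition~\ref{prpMono} there are split germs $B$ of codimension at most $d^2/6+d$ for infinitely many $d$. We label the summands such that $\dim U\leq\dim V$.

Let $H^\sharp$ be the annihilator of $H''$ under the cup product. If $F^1\cap H^\sharp=0$ then $H'\subset F^1$, so that $TU\subset J$; in that case we put $H^\sharp=H'$ instead. In both cases $H^\sharp$ is a summand in a splitting, $F^1\cap H^\sharp\neq 0$, and
\begin{equation}\label{eqOrth}
\tr(uTV)=0\quad\mbox{for all } u\in F^1\cap H^\sharp.
\end{equation}
Take a general point $(f,u)$ of the bundle $F^1\cap H^\sharp$ and put $I=(J:u)$. Lemma~\ref{lemLeaf} gives a germ $B'$ with tangent space $T'=T\cap I_d$, to which Lemma~\ref{lemSecond} applies. By (\ref{eqOrth}) the image of $uT$ in $R_{2d-3}$ is orthogonal to $V$, so $\dim T/T'\leq\dim U$.

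For a vector space $L$ depending on $d$ we write $|L|=\lim 2\dim L/d^2$. We pass to a subsequence along which all limits below exist. Put
\[ \tau=|T|,\quad \alpha=|U|,\quad \kappa=|I_d|,\quad \nu=|(T:S_1)|,\quad \beta=\lim\min(b/d,1/2).\]
Then $\tau\geq 2/3$, $\alpha\leq 1/2$ and $|V|=1-\alpha$. Lemma~\ref{lemGrowth} shows that $|I_{d\pm1}|=\kappa$ and $|\fn_{d-2}|=|\fn_{d-1}|$. Lemmas~\ref{lemPfaff} and~\ref{lemSecond} give
\begin{equation}\label{eqKappa}
\kappa\leq 1-2\beta(1-\beta)\quad\mbox{and}\quad \tfrac23-\alpha\leq |T'|\leq\min(\kappa,3\beta^2).
\end{equation}
(For $\beta=1/2$ the bound $3\beta^2$ follows from $\kappa\leq 1/2$.) Lemmas~\ref{lemIdeal} and~\ref{lemEGH} give
\begin{equation}\label{eqUpper}
\nu\leq\varphi(\alpha):=(1-\sqrt\alpha)^2+(1-\sqrt{1-\alpha})^2.
\end{equation}
The function $\varphi$ is convex and decreasing on $[0,1/2]$.

Next we bound $\nu$ from below. For every subspace $L\subset T$ we have
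\begin{equation}\label{eqString}
\nu\geq 3|L|-2|S_1L|.
\end{equation}
Indeed, the $w\in S_{d-1}$ with $x_0w\in L$ form a space of dimension at least $\dim L-d-1$. For such $w$ and $i=1,2$ we have $x_0x_iw\in S_1L$, and $x_iw\in L$ holds if and only if $x_0x_iw\in x_0L$. For each $i$ this imposes at most $\dim S_1L-\dim L$ conditions. Taking $L=T'$ and using $S_1T'\subset I_{d+1}$ we get
\begin{equation}\label{eqLowerOne}
\nu\geq 2-3\alpha-2\kappa.
\end{equation}

For a second choice of $L$, let $Q$ be a general cubic form. Put $T_Q=\{g\in S_{d-3}\mid Qg\in T\}$, $K=T_Q\cap V$ and $\eta=|\pi(T_Q)|$. Then $|T_Q|=\tau$, $|K|=\tau-\eta$ and $\eta\leq 1/2$. By (\ref{eqComm}) we have $Qg\,\pi(g')=Qg'\,\pi(g)$ in $R$ for all $g,g'\in T_Q$. Hence $QK\subset (J:\pi(T_Q))$, and Lemma~\ref{lemEGH} gives $2/3\leq\eta+(1-\sqrt\eta)^2$. Together with $\eta\leq 1/2$ this implies $\eta<0.045$.

The space $K$ is the kernel of multiplication by $Q$ from $V$ to $S_d/T$. These maps depend linearly on $Q$, and the rank is maximal for our $Q$. So every map in this family sends $K$ into the image of the given one, i.e., $S_3K\subset T+QV$. Both $TK$ and $(QK)V$ lie in $TV$. From (\ref{eqOrth}) it follows that the pairing $(g,h)\mapsto\tr(ugh)$ on $S_{d-2}\times S_{d-1}$ vanishes on $S_1K\times S_2K$. This pairing has rank $h_I(d-1)$, and therefore
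\[ 2|S_1K|\leq |S_1K|+|S_2K|\leq 1+\kappa.\]
Now (\ref{eqString}), with $L=QK$, yields
\begin{equation}\label{eqLowerTwo}
\nu\geq 3(\tau-\eta)-1-\kappa>0.865-\kappa.
\end{equation}

It remains to check that these inequalities are incompatible. By (\ref{eqKappa}), an upper bound for $\alpha$ gives a lower bound for $\beta$ and then an upper bound for $\kappa$. By (\ref{eqUpper}) and (\ref{eqLowerTwo}), this gives a lower bound for $\varphi(\alpha)$ and so a new upper bound for $\alpha$. We do this twice, and then bound $\kappa$ once more:
\[
\begin{array}{llll}
\alpha\leq 0.5, & \beta>0.235, & \kappa<0.641, & \varphi(\alpha)>0.224>\varphi(0.32);\\
\alpha<0.32, & \beta>0.339, & \kappa<0.552, & \varphi(\alpha)>0.313>\varphi(0.205);\\
\alpha<0.205, & \beta>0.392, & \kappa<0.524. &
\end{array}
\]
From (\ref{eqKappa}) we also get $\alpha\geq 2/3-\kappa>0.14$. By (\ref{eqUpper}) and (\ref{eqLowerOne}) we have $\varphi(\alpha)+3\alpha\geq 2-2\kappa>0.95$. But the convex function $\varphi(\alpha)+3\alpha$ is less than $0.93$ at both ends of the interval $[0.14,0.205]$. This contradiction proves the bound. The last statement of the theorem follows, since a subgroup of finite index in the monodromy group commutes with the endomorphisms of the very general Jacobian.
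\end{proof}

\end{document}
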